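\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bH}{\bar H}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{\textbf{Ranks of $\mathbb{Z}_{p^s}$-linear generalized Hadamard codes and of
point--hyperplane incidence matrices over $\mathbb{Z}_{p^k}$}}
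\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an odd prime $p$, the rank of the $\mathbb{Z}_{p^s}$-linear generalized
Hadamard (GH) codes $\bar H_p^{t_1,\dots,t_s}$ has been known only for
$s\leq2$. We give a closed formula for $s=3$, valid for every prime and all
parameters. It contains no Bernoulli numbers. For arbitrary $s$ and $p$, we
give a closed formula when $t_1\leq3$ and $t_2=\cdots=t_{s-2}=0$, and we
determine the rank of every code of length $p^t$ in the family up to a factor
$3t$. The same method gives the exact $p$-rank of the incidence matrix of
points and affine hyperplanes of $\mathbb{Z}_{p^2}^n$ for every $n$, and of
$\mathbb{Z}_{p^k}^2$ for every $k$. The main step is to count the forms which
vanish with a prescribed multiplicity at all the points of $\mathbb{Z}_p^n$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, $p$ is a prime and $\Z_{p^s}$ denotes the integers modulo $p^s$.
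In particular, $\Z_p$ is the field with $p$ elements. A subgroup of a power of
$\Z_{p^s}$ is called a $\Z_{p^s}$-additive code. The Gray map of Section
\ref{sec:prelim} turns it into a code over $\Z_p$, which is said to be
$\Z_{p^s}$-linear. This code need not be a subspace, and its rank is the
dimension of the subspace that it spans. A square matrix over $\Z_p$ is a
generalized Hadamard (GH) matrix if the difference of two distinct rows always
takes each value equally often. When its first row and column are zero, its
rows and their translates by constant vectors form a GH code.

The standard $\Z_{p^s}$-linear GH codes are the codes $\bH_p^{t_1,\dots,t_s}$
of \cite{Krotov07,KernelZ2s,HadamardZps}. Their kernels were found in
\cite{KernelZ2s,HadamardZps}, and the equivalences among them in
\cite{FullClass}. Their ranks are much less understood. For $p=2$, formulas
are given in \cite{Krotov01,PRV06} for $s=2$ and in \cite{Z8} for $s=3$.
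Recently, Wang and Shi \cite{WangShi} showed that, for $p=2$ and fixed $s$,
the rank is a polynomial in the parameters. They gave an algorithm for its
coefficients, listed them for $s\leq5$, and obtained for all $s$ a formula
covering the parameters $(2,0,\dots,0)$. For odd $p$, the case $s=2$ was
solved by Bhunia \cite{BhuniaOdd}, who also found that the rank of the related
$\Z_p\Z_{p^2}$-linear GH codes depends on Bernoulli numbers modulo $p$. That
paper asks for the ranks with $s\geq3$, and whether Bernoulli numbers occur in
them.

A second rank problem turns out to be closely related. An affine hyperplane of
$\Z_{p^k}^n$ is a set $\{z:\langle x,z\rangle=a\}$, where some entry of $x$ is
a unit. For $k=1$, the rank over $\Z_p$, or $p$-rank, of the incidence matrix
of points and affine hyperplanes is classical, and equals $\binom{n+p-1}{n}$
\cite{MacMann,Smith}. For $k\geq2$, the study of such matrices was prompted by
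the work of Dhar and Dvir on Kakeya sets \cite{DharDvir}. Upper bounds are
proved by {\L}aba and Trainor \cite{LabaTrainor} and by Dvir \cite{Dvir}. We
know of no earlier exact formula with $k,n\geq2$.

We express both ranks through one function $D_n(m)$, the codimension of an
ideal of power series in $n$ variables. The $p$-rank of the incidence matrix
is $D_n(p^k-1)$. For the codes, we prove that
$$
\rank\bigl(\bH_p^{t_1,t_2,t_3}\bigr)=t_1+t_3+1+
\sum_{j=0}^{p}\binom{t_2+j-1}{j}D_{t_1-1}(p^2-jp).
$$
Our main computation is a closed formula for $D_n(m)$ for all $n$ and all
$m\leq p^2$ (Theorem \ref{thm:D}). It involves only binomial coefficients.
This solves the problem of \cite{BhuniaOdd} for $s=3$ and every prime, and the
incidence problem for $k=2$ and every dimension. We also compute $D_2(m)$ for
all $m$ (Theorem \ref{thm:plane}). This solves the incidence problem in the
plane, and it gives the rank for every $s$ when $t_1\leq3$ and
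$t_2=\cdots=t_{s-2}=0$. The latter result goes beyond \cite{WangShi} also for
$p=2$. For the remaining parameters with $s\geq4$, we do not obtain a closed
formula, but we determine the rank up to a factor which is logarithmic in the
length (Theorem \ref{thm:bounds}).

Some of our tools come from earlier work. The series
$(1+T)^{\langle x,z\rangle}$ were used by Arsovski \cite{Arsovski} and Dhar
\cite{Dhar} to bound Kakeya sets, and by Wang and Shi \cite{WangShi} for the
binary codes. The basis of Lemma \ref{lem:newton} is a Newton basis along a
$p$-ordering in the sense of Bhargava \cite{Bhargava}, and it corresponds to
the triangular factorization in \cite{Arsovski,Dhar}. The decomposition by
supports in Proposition \ref{prop:recursion} also appears in \cite{WangShi}.

Section \ref{sec:prelim} recalls the codes and some facts on polynomials over
$\Z_p$. Section \ref{sec:series} translates both rank problems into questions
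on power series, proves the general bounds, and computes $D_2$. Section
\ref{sec:fat} computes $D_n(m)$ for $m\leq p^2$. Section \ref{sec:main}
derives the rank formulas, and Section \ref{sec:conclusions} describes what
remains open.

\section{Preliminaries}\label{sec:prelim}

This section collects the definitions and the known results that we need. All
dimensions are taken over $\Z_p$. We put $\N=\{0,1,\dots\}$, and we write
$|\alpha|$ for the sum of the entries of $\alpha\in\N^n$.

Let $a\in\Z_{p^s}$ have the digits $a_0,\dots,a_{s-1}$ in base $p$, regarded
as elements of $\Z_p$. The Gray map \cite{Carlet,HadamardZps} sends $a$ to the
vector
\begin{equation}\label{eq:gray}
\Bigl(a_{s-1}+\sum_{i=0}^{s-2}y_ia_i\Bigr)_{y\in\Z_p^{s-1}},
\end{equation}
and it is applied to vectors entry by entry. Given $t_1\geq1$ and
$t_2,\dots,t_s\geq0$, let $e_1\leq\cdots\leq e_n$ be the list which contains
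$t_1-1$ copies of $0$ and $t_{i+1}$ copies of $i$, for $1\leq i<s$. Consider
the matrix whose columns are the elements of
$$
\{1\}\times p^{e_1}\Z_{p^s}\times\cdots\times p^{e_n}\Z_{p^s}.
$$
The code $\bH_p^{t_1,\dots,t_s}$ is the Gray image of the group generated by
its rows. It is a GH code of length $p^t$, where
\begin{equation}\label{eq:length}
t+1=s+\sum_{i=1}^n(s-e_i)
\end{equation}
\cite{KernelZ2s,HadamardZps}. Every nonlinear code of this family is
permutation equivalent to one of the same length with $t_1\geq2$
\cite{FullClass}.

Let $S=\Z_p[X_1,\dots,X_n]$. A monomial is reduced if all its exponents are
less than $p$. Reduced monomials are linearly independent as functions on
$\Z_p^n$. We use the following numbers, which depend on $n$ and $p$:
\begin{itemize}
\item $h_d=\binom{n+d-1}{d}$ counts the monomials of degree $d$, with $h_0=1$;
\item $\tau_d$ counts the reduced monomials of degree $d$;
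\item $\sigma(r)$ counts the reduced monomials of degree at most $r$, and
$\sigma^*(r)=\max(\sigma(r)-1,0)$ counts the nonconstant ones;
\item $\rho_d$ is the sum of the $\tau_i$ with $0<i\leq d$ and
$i\equiv d\pmod{p-1}$.
\end{itemize}
Thus, $\rho_d=0$ for $d\leq0$, and inclusion--exclusion gives
$$
\sigma(r)=\sum_{0\leq i\leq r/p}(-1)^i\binom ni\binom{n+r-ip}{n}.
$$
Let $J$ be the ideal of $S$ generated by the forms which vanish on $\Z_p^n$.

\begin{lemma}[\cite{MercierRolland,Sorensen}]\label{lem:PRM}
The ideal $J$ is generated by the forms $X_i^pX_j-X_iX_j^p$, and
$\dim(S/J)_d=\rho_d$ for every $d\geq1$. In particular, $J_d=0$ and
$\rho_d=h_d$ for $1\leq d\leq p$.
\end{lemma}

\section{Ranks and orders of power series}\label{sec:series}

Here we attach an ideal of power series to each rank problem. An interpolation
basis then gives bounds for all the codes, and the exact answer in two
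variables.

Let $\cO$ be the ring of $p$-adic integers, with valuation $\nu$ and reduction
map $a\mapsto\bar a\in\Z_p$. Let $R=\Z_p[[T]]$, with the $T$-adic order
$\ord$, and let $A=\Z_p[[X_1,\dots,X_n]]$. For $a\in\cO$, $x\in\cO^n$ and
$f\in A$, we put
$$
[a]=(1+T)^a-1\in R,\qquad f\{x\}=f([x_1],\dots,[x_n])\in R .
$$
We have $[p]=T^p$ and $[a]\equiv\bar aT\pmod{T^2}$. Moreover, $f\{ax\}$ is
obtained from $f\{x\}$ by substituting $[a]$ for $T$. Hence,
\begin{equation}\label{eq:ord}
\ord([a]-[b])=p^{\nu(a-b)},\qquad
\ord f\{ax\}=p^{\nu(a)}\ord f\{x\}\quad(a\neq0).
\end{equation}
The lowest form of $f\neq0$ is its nonzero homogeneous part of least degree.
This degree is a lower bound for $\ord f\{x\}$. For $B\subseteq\cO^n$ and
$m\in\N$, define
$$
I_B(m)=\{f\in A:\ \ord f\{x\}>m\text{ for all }x\in B\},\qquad
D_B(m)=\dim A/I_B(m).
$$
For $B=\cO^n$, we write $I(m)$ and $D_n(m)$. Clearly, $D_0(m)=1$,
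$D_1(m)=m+1$ and $D_n(1)=n+1$. For $z\in\N^n$, the polynomial
$f_z=\prod_i(1+X_i)^{z_i}$ satisfies $f_z\{x\}=(1+T)^{\langle x,z\rangle}$,
and these polynomials span $S$.

\begin{lemma}\label{lem:rank}
Let $m=p^{s-1}$ and $L=p^{e_1}\cO\times\cdots\times p^{e_n}\cO$. Let $\cA$ be
the space of the functions $L\to R/(T^{m+1})$ of the form $x\mapsto f\{x\}$,
with $f\in A$. Then,
$$
\rank\bigl(\bH_p^{t_1,\dots,t_s}\bigr)=\dim\cU,\qquad\text{where}\quad
\cU=\sum_{i=0}^{s-1}T^{m-p^i}\cA .
$$
The summand with index $i$ has dimension $D_L(p^i)$.
\end{lemma}

\begin{proof}
Take the combination of the rows of the generator matrix with coefficients
$\lambda_0,\dots,\lambda_n\in\cO$. Its entry in the column
$(1,p^{e_1}z_1,\dots,p^{e_n}z_n)$ is $\lambda_0+\langle x,z\rangle$, where
$x=(p^{e_i}\lambda_i)_i\in L$. Since row rank equals column rank,
\eqref{eq:gray} shows that the rank of the code is the dimension of the span
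of the functions
$$
(\lambda_0,x)\longmapsto\text{digit $i$ of }\lambda_0+\langle x,z\rangle
\qquad(z\in\N^n,\ 0\leq i<s).
$$
By Lucas' theorem, digit $i$ of $a$ is the coefficient of $T^{p^i}$ in
$(1+T)^a$. So the value above is the coefficient of $T^m$ in
$(1+T)^{\lambda_0}\,T^{m-p^i}f_z\{x\}$. The series $(1+T)^{\lambda_0}$ span
$R/(T^{m+1})$. Hence, an element $g$ of this ring is determined by the
coefficients of $T^m$ in the products $(1+T)^{\lambda_0}g$. This identifies
the span with $\cU$. The last assertion is the definition of $D_L(p^i)$.
\end{proof}

\begin{lemma}\label{lem:incidence}
For $n\geq1$, the incidence matrix of points and affine hyperplanes of
$\Z_{p^k}^n$ has $p$-rank $D_n(p^k-1)$.
\end{lemma}

\begin{proof}
The series $(1+T)^a$, with $a\in\Z_{p^k}$, form a basis of $R/(T^{p^k})$.
Hence, a vector $(c_z)$ indexed by the points is orthogonal to all the
hyperplanes with normal $x$ if and only if $f=\sum_zc_zf_z$ satisfies
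$\ord f\{x\}\geq p^k$. By \eqref{eq:ord}, this holds for all $x$ with a unit
entry if and only if $f\in I(p^k-1)$. Finally, the $f_z$ with all
$z_i<p^k$ span $A$ modulo the ideal $(X_1^{p^k},\dots,X_n^{p^k})$, which is
contained in $I(p^k-1)$.
\end{proof}

For $a\in\N$, we define
\begin{equation}\label{eq:v}
v(a)=\sum_{l=1}^ap^{\nu(l)}
=a+\sum_{k\geq1}(p^k-p^{k-1})\Bigl\lfloor\frac a{p^k}\Bigr\rfloor,
\qquad u(a)=pv(a)-a .
\end{equation}
Both functions are increasing. We have $v(a)=a$ for $a<p$, and in general
$u(a)\geq(p-1)a$ and $v(a)=a+u(\lfloor a/p\rfloor)$.

A \emph{box} is a set
$B=\{x\in\cO^n:\ x_j=1,\ x_i\in c_i+p^{g_i}\cO\text{ for }i\neq j\}$, with
$c_i\in\cO$ and $g_i\in\N$. For a box $B$ and $\alpha\in\N^n$, we put
$$
\psi_\alpha=X_j^{\alpha_j}\prod_{i\neq j}\prod_{l=0}^{\alpha_i-1}
\Bigl(1+X_i-(1+X_j)^{c_i+p^{g_i}l}\Bigr),\qquad
W_B(\alpha)=\alpha_j+\sum_{i\neq j}p^{g_i}v(\alpha_i).
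$$

\begin{lemma}\label{lem:newton}
Let $B$ be a box. Every $f\in A$ has a unique expansion
$f=\sum_\alpha\gamma_\alpha\psi_\alpha$ with $\gamma_\alpha\in\Z_p$, and
$$
\min_{x\in B}\ord f\{x\}=\min\{W_B(\alpha):\ \gamma_\alpha\neq0\}.
$$
Consequently, $D_B(m)$ is the number of $\alpha$ with $W_B(\alpha)\leq m$.
\end{lemma}

\begin{proof}
The lowest form of $\psi_\alpha$ is $X^\alpha$ plus monomials of the same
degree with a larger exponent of $X_j$. So these forms, for $|\alpha|=d$, are
a basis of $S_d$, and the expansion exists and is unique.

Let $x\in B$, with $x_i=c_i+p^{g_i}y_i$. By \eqref{eq:ord},
$$
\ord\psi_\alpha\{x\}=\alpha_j+\sum_{i\neq j}p^{g_i}
\sum_{l=0}^{\alpha_i-1}p^{\nu(y_i-l)} .
$$
At least $\lfloor\alpha_i/p^k\rfloor$ of the numbers $y_i-l$ are divisible by
$p^k$. Hence, this order is at least $W_B(\alpha)$. Equality holds if
$y_i=\alpha_i$ for all $i\neq j$, while $\psi_\alpha\{x\}=0$ if some $y_i$
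lies in $\{0,\dots,\alpha_i-1\}$.

Let $w$ be the minimum on the right side of the statement. Among the $\alpha$
with $\gamma_\alpha\neq0$ and $W_B(\alpha)=w$, choose one for which
$(\alpha_i)_{i\neq j}$ is minimal in the componentwise order, and take
$y_i=\alpha_i$. Any other such exponent $\beta$ has $\beta_i>\alpha_i$ for
some $i\neq j$, so $\psi_\beta\{x\}=0$. Thus, $\ord f\{x\}=w$.
\end{proof}

We can already estimate the rank of every nonlinear code of the family.

\begin{theorem}\label{thm:bounds}
Let $\bH=\bH_p^{t_1,\dots,t_s}$ have length $p^t$, with $t_1\geq2$. Let $N(r)$
be the number of $\alpha\in\N^n$ with
$\alpha_1+\sum_{i=2}^np^{e_i}v(\alpha_i)\leq r$. Then,
$$
N(p^{s-1})\leq\rank(\bH)\leq3t\,N(p^{s-1}).
$$
\end{theorem}

\begin{proof}
Let $m$ and $L$ be as in Lemma \ref{lem:rank}. Since $e_1=0$, the set $L$
contains the box given by $x_1=1$ and $x_i\in p^{e_i}\cO$. Hence,
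$\rank(\bH)\geq D_L(m)\geq N(m)$ by Lemma \ref{lem:newton}.

For $e_j\leq\ell<s$, let $B_{\ell,j}$ be the box given by $x_j=1$ and
$x_i\in p^{\max(e_i-\ell,0)}\cO$. By \eqref{eq:length}, there are at most $t$
such boxes. Every $x\in L$ outside $p^s\cO^n$ is a unit multiple of a point of
some $p^\ell B_{\ell,j}$. For $x\in p^s\cO^n$, we have
$f\{x\}\equiv f(0)\pmod{T^{m+1}}$, so these points impose no further
condition. Let $r\leq m$. By \eqref{eq:ord} and Lemma \ref{lem:newton},
$D_{p^\ell B_{\ell,j}}(r)$ counts the $\alpha$ with
$$
p^\ell\alpha_j+\sum_{i\neq j}p^{\max(e_i,\ell)}v(\alpha_i)\leq r .
$$
Exchanging $\alpha_1$ and $\alpha_j$ shows that this number is at most $N(r)$.
Therefore, $D_L(r)\leq tN(r)$.

Summing over $\alpha_1$ first, we see that $N(r)$ is a sum of terms
$\max(r+1-w,0)$ with $w\geq0$. So $N(r)/(r+1)$ is nondecreasing. Since
$\sum_{i<s}(p^i+1)\leq3(m+1)$, Lemma \ref{lem:rank} gives
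$\rank(\bH)\leq t\sum_{i<s}N(p^i)\leq3tN(m)$.
\end{proof}

For $1\leq j\leq n$, let $B_j$ be the box with all $c_i=0$, with $g_i=0$ for
$i<j$, and with $g_i=1$ for $i>j$. Every vector with a unit entry is a unit
multiple of a point of some $B_j$. Hence, $I(m)=\bigcap_jI_{B_j}(m)$. By
\eqref{eq:v},
\begin{equation}\label{eq:Wj}
W_{B_j}(\alpha)=|\alpha|+\sum_{i<j}u(\lfloor\alpha_i/p\rfloor)
+\sum_{i>j}u(\alpha_i).
\end{equation}
Let $\cE_j=\{\alpha:W_{B_j}(\alpha)\leq m\}$ and $\cE=\bigcup_j\cE_j$, where
$m$ will be clear from the context. The \emph{leading exponent} of $f\neq0$ is
the lexicographically largest exponent in its lowest form.

\begin{lemma}\label{lem:footprint}
For each box $B_j$, the series $\psi_\alpha$ has leading exponent $\alpha$.
The monomials $X^\alpha$ with $\alpha\in\cE$ are linearly independent modulo
$I(m)$.
\end{lemma}

\begin{proof}
The lowest form of $\psi_\alpha$ is
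$\prod_{i\geq j}X_i^{\alpha_i}\prod_{i<j}\prod_{l<\alpha_i}(X_i-lX_j)$, which
gives the first assertion. It follows that, if
$f=\sum_\beta\gamma_\beta\psi_\beta$ has leading exponent $\alpha$, then
$\gamma_\alpha\neq0$. If moreover $f\in I_{B_j}(m)$, then $\alpha\notin\cE_j$
by Lemma \ref{lem:newton}. So no nonzero element of $I(m)$ has its leading
exponent in $\cE$.
\end{proof}

In two variables, these monomials form a basis of the quotient.

\begin{theorem}\label{thm:plane}
Let $\chi(r)=\sum_{d=0}^r\min(d+1,p+1)$, with $\chi(r)=0$ for $r<0$. Then, for
every $m\in\N$,
$$
D_2(m)=\sum_{b\geq0}\chi\bigl(m-pb-pv(b)\bigr).
$$
\end{theorem}

\begin{proof}
Let $\alpha\in\N^2$ and $b=\min(\lfloor\alpha_1/p\rfloor,\alpha_2)$. By
\eqref{eq:Wj}, $\alpha\in\cE$ if and only if $|\alpha|+u(b)\leq m$. Let $F$ be
the series $\psi_{(pb,0)}$ of the box $B_2$, and let $G$ be the series
$\psi_{(0,b)}$ of the box $B_1$. The product
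$$
F_\alpha=X_1^{\alpha_1-pb}X_2^{\alpha_2-b}FG
$$
has leading exponent $\alpha$. On $B_2$, the factor $F$ has order at least
$v(pb)=pb+u(b)$. On $B_1$, the factor $G$ has order at least $pv(b)=b+u(b)$.
In both cases, $F_\alpha$ has order at least $|\alpha|+u(b)$. Thus,
$F_\alpha\in I(m)$ for $\alpha\notin\cE$. Every series can be expanded in the
$F_\alpha$, so $D_2(m)\leq|\cE|$. Lemma \ref{lem:footprint} gives equality.

The exponents with a given value of $b$ are the vectors $(pb,b)+\gamma$, where
$\gamma\in\N^2$ has $\gamma_1<p$ or $\gamma_2=0$. There are $\min(d+1,p+1)$
such $\gamma$ with $|\gamma|=d$, and $|\alpha|+u(b)=|\gamma|+pb+pv(b)$.
\end{proof}

\section{Forms with multiple zeros on \texorpdfstring{$\Z_p^n$}{the affine space}}\label{sec:fat}

We now compute $D_n(m)$ for $m\leq p^2$ and any $n\geq1$. We first reduce the
problem to counting forms with multiple zeros, and then we count them.

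Let $J^{(b)}_d$ be the space of the forms of degree $d$ which vanish with
multiplicity at least $b$ at every point of $\Z_p^n$. Let $M$ be the ideal
$(X_1^p,\dots,X_n^p)$ of $S$, and let $M^b_d$ be the part of degree $d$ of
$M^b$.

\begin{lemma}\label{lem:M}
We have $J^{(b)}_d\subseteq M^b_d$. In particular, $J^{(b)}_d=0$ for $d<bp$.
\end{lemma}

\begin{proof}
Let $F\in J^{(b)}_d$ be nonzero. Write
$F=\sum_\gamma g_\gamma\prod_i(X_i^p-X_i)^{\gamma_i}$, where each $g_\gamma$
is a combination of reduced monomials. Let $k$ be the least $|\gamma|$ with
$g_\gamma\neq0$, and let $z\in\Z_p^n$ be a point at which some $g_\gamma$ with
$|\gamma|=k$ does not vanish. The lowest form of $F(z+Y)$ is
$\sum_{|\gamma|=k}g_\gamma(z)(-Y)^\gamma$. Hence, $k\geq b$. For reduced
$X^a$, the top forms of the products $X^a\prod_i(X_i^p-X_i)^{\gamma_i}$ are
the distinct monomials $X^{a+p\gamma}$. Since $F$ equals its top form, it lies
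in $M^b$.
\end{proof}

\begin{proposition}\label{prop:graded}
Let $m\leq p^2$, and put $b_d=1+\lfloor(m-d)/(p-1)\rfloor$. Then,
$$
D_n(m)=\sum_{d=0}^m\dim\bigl(S_d/J^{(b_d)}_d\bigr).
$$
\end{proposition}

\begin{proof}
Fix $d\leq m$, and let $b=b_d$. Thus, $b$ is the least integer with
$d+(p-1)b>m$. It is enough to show that a nonzero $F\in S_d$ is the lowest
form of an element of $I(m)$ if and only if $F\in J^{(b)}_d$.

Let $F\in J^{(b)}_d$, and let $\ell(T)=\sum_{i=1}^{p-1}(-1)^{i-1}T^i/i$. The
identity $\log(1+T)^a=a\log(1+T)$ has $p$-integral coefficients in the degrees
less than $p$. Hence, $\ell([a])\equiv\bar a\,\ell(T)\pmod{T^p}$. The series
$f=F(\ell(X_1),\dots,\ell(X_n))$ has lowest form $F$, and
$$
f\{x\}=\ell(T)^d\,F(\bar x+T^{p-1}y)
$$
for some $y\in R^n$. This has order at least $d+(p-1)b$, so $f\in I(m)$.

Conversely, let $F$ be the lowest form of $f\in I(m)$. Let $c\in\Z_p^n$ with
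$c_j=1$, and let $B$ be the box of the points $x$ with $x_j=1$ and $\bar x=c$.
The expansion of $f$ in Lemma \ref{lem:newton} gives
$$
F=\sum_{|\alpha|=d}\gamma_\alpha X_j^{\alpha_j}
\prod_{i\neq j}(X_i-c_iX_j)^{\alpha_i}.
$$
If $d-\alpha_j<\min(b,p)$, then $W_B(\alpha)=d+(p-1)(d-\alpha_j)\leq m$, and
so $\gamma_\alpha=0$. Hence, $F$ has multiplicity at least $\min(b,p)$ at $c$.
By homogeneity, the same holds at all the multiples of $c$, and so at every
point of $\Z_p^n$. If $b>p$, then $d\leq m-p(p-1)\leq p$, whereas Lemma
\ref{lem:M} gives $d\geq p^2$. Therefore, $b\leq p$ and $F\in J^{(b)}_d$.
\end{proof}

Let $Y=(Y_1,\dots,Y_n)$ be new variables. We denote by $V_{i,k}$ the space of
the polynomials $G(Y,X)$ which are homogeneous of degree $i$ in $Y$ and of
degree $k$ in $X$. Its dimension is $h_ih_k$. Those whose coefficients, as
polynomials in $Y$, lie in $J$ form a subspace $V^J_{i,k}$. For $k\geq1$, it
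has codimension $h_i\rho_k$. The operator
$$
P=\sum_{l=1}^nX_l\frac{\partial}{\partial Y_l}
$$
maps $V_{i,k}$ into $V_{i-1,k+1}$, and it commutes with multiplication by
elements of $S$. The next lemma is a form of a known property of inclusion
matrices \cite{Wilson}, and we give a direct proof.

\begin{lemma}\label{lem:onto}
Let $0\leq c\leq a<p$ and $k\geq c$. Then, $P^{a-c}$ maps $V_{a,k}$ onto
$V_{c,k+a-c}$.
\end{lemma}

\begin{proof}
Put $r=a-c$. A monomial of the target has $c$ factors $Y_l$ and at least $a$
factors $X_l$. The operator $P$ commutes with multiplication by the $X_l$, and
with the substitutions which rename or identify indices. So it suffices to
take $n=a+c$, and to show that $w_C$ is in the image, where $|C|=c$ and
$$
w_K=\prod_{l\in K}Y_l\prod_{l\notin K}X_l\qquad(K\subseteq\{1,\dots,n\}).
$$
If $|K|=a$, then $P^rw_K$ is $r!$ times the sum of the $w_{C'}$ with
$C'\subseteq K$ and $|C'|=c$. For $0\leq i\leq c$, let $y_i$ and $z_i$ be the
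sums of the $w_K$ with $|C\setminus K|=i$, taken over $|K|=a$ and over
$|K|=c$, respectively. Then,
$$
P^ry_i\in r!\binom{a-i}{r}z_i+\langle z_{i+1},\dots,z_c\rangle .
$$
The coefficient of $z_i$ is nonzero, because $r\leq a-i<p$. By descending
induction, every $z_i$ is in the image, and $z_0=w_C$.
\end{proof}

\begin{proposition}\label{prop:fat}
Let $1\leq b\leq(p+1)/2$ and $d=bp+e$, with $e\geq0$. Then,
$$
\dim\bigl(M^b_d/J^{(b)}_d\bigr)=
\begin{cases}
h_bh_e&\text{if }e<b,\\
h_{b-1}\,\rho_{e+1}&\text{if }e\geq b.
\end{cases}
$$
\end{proposition}

\begin{proof}
Note that $b<p$. The elements of $M^b_d$ are the forms $F=G(X^p,X)$ with
$G\in V_{b,e}$, where $X^p=(X_1^p,\dots,X_n^p)$. Write
$$
G(X,X+Y)=\sum_iG_i(Y,X),\qquad G_i\in V_{i,b+e-i}.
$$
For $z\in\Z_p^n$, the polynomial $F(z+Y)=G(z+Y^p,z+Y)$ agrees with
$\sum_iG_i(Y,z)$ in the degrees less than $p$. Hence, $F\in J^{(b)}_d$ if and
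only if $G_i\in V^J_{i,b+e-i}$ for all $i<b$. Let $\cG$ be the space of the
tuples $(G_0,\dots,G_{b-1})$ obtained from $V_{b,e}$, and let $\cG^J$ be the
subspace of those satisfying this condition. The required number is
$\dim\cG-\dim\cG^J$.

Suppose that $e<b$. Then, $G_i=0$ for $i\geq b$, so the tuple determines $G$,
and $\dim\cG=h_bh_e$. Since $b+e\leq p$, Lemma \ref{lem:PRM} gives $\cG^J=0$.

From now on, let $e\geq b$. The tuple of $G$ is zero if and only if $G$ lies
in the $b$th power of the ideal $(Y_1-X_1,\dots,Y_n-X_n)$. Equivalently,
$$
G(X+Y,X)=\sum_{i=0}^b\frac{P^iG}{i!}
$$
has no term of degree less than $b$ in $Y$. This means that $PG=0$. By Lemma
\ref{lem:onto}, it follows that
\begin{equation}\label{eq:dimG}
\dim\cG=\dim V_{b-1,e+1}.
\end{equation}
Euler's identity for the second argument of $G$ says that
$\sum_l(X_l+Y_l)\,\partial/\partial Y_l$ multiplies $G(X,X+Y)$ by $e$. Hence,
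\begin{equation}\label{eq:euler}
PG_{i+1}=(e-i)\,G_i .
\end{equation}
Let $c\in\{0,\dots,p-1\}$ be the residue of $e$ modulo $p$. We distinguish two
cases.

First, let $c\geq b-1$. By \eqref{eq:euler}, every $G_i$ with $i<b$ is a
scalar multiple of $P^{b-1-i}G_{b-1}$. By \eqref{eq:dimG}, the map sending a
tuple to $G_{b-1}$ is an isomorphism from $\cG$ onto $V_{b-1,e+1}$. It maps
$\cG^J$ onto $V^J_{b-1,e+1}$, and the result follows.

Second, let $c\leq b-2$, and put $r=b-1-c$. Since $e\geq b>c$, we have
$e\geq p+c$. Now, \eqref{eq:euler} expresses the $G_i$ with $c<i<b$ in terms
of $G_{b-1}$, and the $G_i$ with $i\leq c$ in terms of $G_c$. It also gives
$P^rG_{b-1}=0$. Thus, the pair $(G_{b-1},G_c)$ embeds $\cG$ into
$$
\ker\bigl(P^r:V_{b-1,e+1}\to V_{c,e+1+r}\bigr)\oplus V_{c,e+1+r}.
$$
The map $P^r$ here is onto by Lemma \ref{lem:onto}. So this direct sum has
dimension $\dim V_{b-1,e+1}$, and the embedding is an isomorphism by
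\eqref{eq:dimG}. It identifies $\cG^J$ with
$$
\ker\bigl(P^r:V^J_{b-1,e+1}\to V^J_{c,e+1+r}\bigr)\oplus V^J_{c,e+1+r}.
$$
This restriction of $P^r$ is also onto. Indeed, $J$ is generated by forms of
degree $p+1$, and $P^r$ maps $V_{b-1,e-p}$ onto $V_{c,e-p+r}$ by Lemma
\ref{lem:onto}, because $e-p\geq c$. Hence, $\dim\cG^J=\dim V^J_{b-1,e+1}$,
and we obtain $h_{b-1}\rho_{e+1}$ again.
\end{proof}

\begin{theorem}\label{thm:D}
Let $n\geq0$ and $0\leq m\leq p^2$, and put $m_j=m-(2p-1)j$. Then,
$$
D_n(m)=\sum_{j\geq0}h_j\bigl(\sigma(m_j)+\sigma^*(m_j-p+1)\bigr)
-\sum_{(i,j)}\bigl(h_jh_i-h_{j+1}h_{i-1}\bigr),
$$
where the last sum is over the pairs with $1\leq i\leq j$ and
$m_j-2p+2<i\leq m_j-p+1$.
\end{theorem}

\begin{proof}
The case $n=0$ is trivial. For $n\geq1$, Lemma \ref{lem:M} splits each term of
Proposition \ref{prop:graded} as
$$
\dim\bigl(S_d/M^b_d\bigr)+\dim\bigl(M^b_d/J^{(b)}_d\bigr),\qquad b=b_d .
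$$
The first part is $\sum_{j<b}h_j\tau_{d-pj}$. The condition $j<b_d$ means that
$d-pj\leq m_j$. Hence, the first parts add up to $\sum_jh_j\sigma(m_j)$.

The second part vanishes if $d<bp$. Otherwise,
$p^2\geq d+(p-1)(b-1)\geq(2p-1)b-p+1$, which forces $b\leq(p+1)/2$. So
Proposition \ref{prop:fat} applies. Put $j=b-1$ and $i=d-bp+1$. In all cases,
the second part equals $h_j\rho_i$, unless $1\leq i\leq j$, when it equals
$$
h_{j+1}h_{i-1}=h_j\rho_i-(h_jh_i-h_{j+1}h_{i-1}).
$$
Here, we have used that $\rho_i=h_i$ for $1\leq i\leq p$. Finally, $b_d=j+1$
if and only if $m_j-2p+2<i\leq m_j-p+1$. The sum of $\rho_i$ over these $p-1$
consecutive values is $\sigma^*(m_j-p+1)$.
\end{proof}

Together with Lemma \ref{lem:incidence}, the two formulas for $D_n$ give the
following result.

\begin{corollary}\label{cor:incidence}
The $p$-rank of the incidence matrix of points and affine hyperplanes is given
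by Theorem \ref{thm:D} with $m=p^2-1$ for $\Z_{p^2}^n$, and by Theorem
\ref{thm:plane} with $m=p^k-1$ for $\Z_{p^k}^2$.
\end{corollary}

\begin{example}
For $\Z_4^n$, the $2$-rank is $1+3n+2\binom n2+\binom n3$. For $\Z_9^2$, the
$3$-rank is $17+20-1=36$ by Theorem \ref{thm:D}, and $\chi(8)+\chi(2)=36$ by
Theorem \ref{thm:plane}. For $\Z_9^3$, it is $110$.
\end{example}

\section{The ranks of the codes}\label{sec:main}

In Lemma \ref{lem:rank}, the digit of index $s-1$ contributes the space $\cA$.
It remains to find what the lower digits add to it. We do so first when all
the generators have order $p^s$, and then we add generators of order $p^2$ and
$p$.

\begin{proposition}\label{prop:recursion}
Fix $n\geq0$. Let $r_s$ be the rank of the code $\bH_p^{n+1,0,\dots,0}$ with
$s$ parameters, and let $r_0=0$. Let $s\geq2$, and assume that $p$ is odd, or
$s\leq3$, or $n\leq2$. Then,
$$
r_s=D_n(p^{s-1})+r_{s-2}+1 .
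$$
\end{proposition}

\begin{proof}
We use Lemma \ref{lem:rank}, with $L=\cO^n$ and $m=p^{s-1}$. Put $m'=m/p$ and
$\cV=\sum_{i=0}^{s-2}T^{m-p^i}\cA$, so that $r_s=\dim(\cA+\cV)$. Let $\cV'$ be
the space of the functions of $\cV$ which vanish on $pL$. It is enough to
prove that $\dim\cV/\cV'=r_{s-2}+1$ and that $\cV'=\cA\cap\cV$.

\emph{Step 1: $\dim\cV/\cV'=r_{s-2}+1$.} For $1\leq i\leq s-2$, the series
$T^{m-p^i}f\{px\}$ is obtained from $T^{m'/p-p^{i-1}}f\{x\}$ by substituting
$T^p$ for $T$ and multiplying by $T^{m-m'}$. This operation embeds
$R/(T^{m'/p+1})$ into $R/(T^{m+1})$. By Lemma \ref{lem:rank}, these functions
span a space of dimension $r_{s-2}$, and their values are series in $T^p$. For
$i=0$, we only obtain the multiples of $T^{m-1}$, which add one dimension.

\emph{Step 2: $\cA\cap\cV\subseteq\cV'$.} A function of $\cV$ has order at
least $m-m'$ everywhere, and its coefficient of $T^{m-m'}$ does not depend on
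$x$. If the function is given by $f\in A$, then this coefficient is zero,
since $f\{0\}$ is a constant. Hence, $\ord f\{px\}>p(m-m')\geq m$ by
\eqref{eq:ord}.

\emph{Step 3: $\cV'\subseteq\cA$.} Replacing one entry of $x$ by $0$ defines a
projection of $\cV'$, and these $n$ projections commute. So every element of
$\cV'$ is a sum of elements of $\cV'$, one for each set of variables, of the
form
$$
g=\sum_{i=0}^{s-2}T^{m-p^i}f_i ,
$$
where every $f_i$ involves only the variables of the set and is divisible by
all of them. For the empty set, $g$ is constant, and hence zero. For a set of
more than $m'$ variables, $g$ is also zero. After discarding the unused
variables, we may therefore assume that $1\leq n\leq m'$, and that
$X_1\cdots X_n$ divides every $f_i$.

Let $\Sigma$ be the set of the $\alpha\in\N^n$ with all entries positive and
$|\alpha|\geq m-m'+n$. Let $Q$ be the ideal of the series supported on
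$\Sigma$. The exponent $m-p^i$ is a multiple of $(p-1)p^i$. Hence, for every
unit $a$, we have $[a]^{m-p^i}\equiv T^{m-p^i}\pmod{T^m}$. It follows that, on
the unit multiples of $B_j$, the function $g$ is given by
$$
F_j=\sum_{i=0}^{s-2}X_j^{m-p^i}f_i\in Q .
$$
We show below that the sets $\Sigma\cap\cE_j$ are pairwise disjoint. Granting
this, consider the map
$$
Q\longrightarrow\bigoplus_{j=1}^nQ/\bigl(Q\cap I_{B_j}(m)\bigr).
$$
For each $B_j$, the series $\psi_\alpha$ with $\alpha\in\Sigma$ lie in $Q$,
and their leading exponents run over $\Sigma$. So $Q$ consists of the
expansions in these series, and the $j$th summand has dimension
$|\Sigma\cap\cE_j|$ by Lemma \ref{lem: newton-dim}. By Lemma
\ref{lem:footprint}, the image has dimension at least
$|\Sigma\cap\cE|=\sum_j|\Sigma\cap\cE_j|$. Thus, the map is onto, and some
$F\in Q$ satisfies $F-F_j\in I_{B_j}(m)$ for all $j$. Then, $F$ gives the
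function $g$ outside $pL$. On $pL$, it has order at least $p(m-m'+1)>m$, and
$g$ vanishes. Hence, $g\in\cA$.

To prove the disjointness, let $\alpha\in\Sigma\cap\cE_j\cap\cE_k$ with $j<k$,
and put $y=m-|\alpha|\leq m'-n$. By \eqref{eq:Wj},
\begin{equation}\label{eq:overlap}
\sum_{i<k}u(\lfloor\alpha_i/p\rfloor)+\sum_{i>k}u(\alpha_i)\leq y
\qquad\text{and}\qquad u(\alpha_k)\leq y .
\end{equation}
Let $p$ be odd. Since $u(a)\geq(p-1)a$, we obtain
$$
|\alpha|\leq(p-1)(n-1)+\frac{p+1}{p-1}\,y\leq(p-1)(n-1+y)<(p-1)m'=m-m' ,
$$
which contradicts $\alpha\in\Sigma$.

Let $p=2$. The hypothesis and $n\leq m'$ leave only $n=2$. Let $b$ be the
largest integer with $u(b)\leq m'-2$. By \eqref{eq:overlap},
$m'+2\leq|\alpha|\leq3b+1$. The values $u(1),\dots,u(7)$ are
$1,4,5,12,13,16,17$, and \eqref{eq:v} gives $u(a)\geq3a$ for $a\geq8$. Hence,
$3b\leq m'$, a contradiction, unless $m'=8$. In that case, $b=3$ and
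$|\alpha|=10$, and we modify $\Sigma$. The coefficient of $T^{12}$ in the
value of $g$ at $(2,2)$ is the coefficient of $X_1X_2$ in $f_3$, so the latter
is zero. Therefore, no $F_j$ has a term of degree $10$, and the argument above
applies after removing the exponents of degree $10$ from $\Sigma$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $s\geq3$, $t_2=\cdots=t_{s-2}=0$ and $n=t_1-1$. Assume that $p$ is odd, or
$s=3$, or $t_1\leq3$. Then, the rank of $\bH_p^{t_1,\dots,t_s}$ is
$$
t_s+\Bigl\lfloor\frac s2\Bigr\rfloor
+\sum_{j=0}^p\binom{t_{s-1}+j-1}{j}D_n\bigl((p-j)p^{s-2}\bigr)
+\sum_{i=1}^{\lfloor(s-1)/2\rfloor}D_n\bigl(p^{s-1-2i}\bigr).
$$
\end{theorem}

\begin{proof}
Put $m=p^{s-1}$ and $m'=p^{s-2}$. In Lemma \ref{lem:rank}, we now have
$L=\cO^n\times(m'\cO)^{t_{s-1}}\times(m\cO)^{t_s}$. We call the variables of
the three groups $X_k$, $Y_k$ and $Z_k$, and we write the points of $L$ as
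$(x,m'y,mz)$. At such a point,
$$
Y_k\equiv\bar y_kT^{m'}\pmod{T^{2m'}},\qquad
Z_k\equiv\bar z_kT^m\pmod{T^{m+1}} .
$$

We first compute $\dim\cA=D_L(m)$. Modulo $I_L(m)$, every series has the form
$$
F=\sum_\beta Y^\beta f_\beta(X)+\sum_kc_kY_k^p+\sum_kc'_kZ_k ,
$$
where $Y^\beta$ runs over the reduced monomials of degree at most $p$. Suppose
that $F\in I_L(m)$. Evaluating at the points where a single $y_k$ or $z_k$ is
$1$ and all the other entries are $0$, we find that all $c_k$ and $c'_k$
vanish. Now, fix $x$, and let $w$ be the minimum of
$m'|\beta|+\ord f_\beta\{x\}$. If $w$ is finite, then the coefficient of $T^w$
in the value of $F$ is a nonzero combination of reduced monomials in $\bar y$.
It is nonzero for some $y$, and so $w>m$. Thus, $F\in I_L(m)$ if and only if
all $c_k$ and $c'_k$ vanish and $f_\beta\in I(m-m'|\beta|)$ for all $\beta$.
The $Y_k^p$ are the only nonreduced monomials in $Y$ of degree at most $p$,
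and $D_n(0)=1$. Therefore,
$$
\dim\cA=t_s+\sum_{j=0}^p\binom{t_{s-1}+j-1}{j}D_n(m-jm').
$$

Next, let $i\leq s-2$. The product of $T^{m-p^i}$ and a monomial involving
some $Y_k$ or $Z_k$ is the zero function, with the exception of $T^{m-m'}Y_k$.
This one is the function given by $Y_k^p$, which lies in $\cA$. Hence,
$\cU=\cA+\cV$, where $\cV$ is the space of Proposition \ref{prop:recursion} in
the variables $X_k$ alone. If a function of $\cV$ is given by a series, then,
taking $y=0$ and $z=0$, it is also given by a series in the $X_k$ alone. So
Proposition \ref{prop:recursion} yields $\dim\cU-\dim\cA=r_{s-2}+1$. We finish
by iterating the same proposition, down to $r_0=0$ or $r_1=n+1=D_n(1)$.
\end{proof}

For $s=3$, Theorem \ref{thm:main} puts no restriction on the parameters or on
the prime, and all the arguments of $D_n$ are at most $p^2$.

\begin{corollary}\label{cor:s3}
For every prime $p$, every $t_1\geq1$ and all $t_2,t_3\geq0$,
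$$
\rank\bigl(\bH_p^{t_1,t_2,t_3}\bigr)=t_1+t_3+1+
\sum_{j=0}^{p}\binom{t_2+j-1}{j}D_{t_1-1}(p^2-jp),
$$
where $D_{t_1-1}$ is given by Theorem \ref{thm:D}.
\end{corollary}

\begin{corollary}\label{cor:three}
For every prime $p$ and every $s\geq3$, the rank of
$\bH_p^{t_1,0,\dots,0,t_{s-1},t_s}$ with $t_1\leq3$ is given by Theorem
\ref{thm:main}, with $D_0(m)=1$, $D_1(m)=m+1$, and $D_2(m)$ as in Theorem
\ref{thm:plane}.
\end{corollary}

\begin{example}
For $p=2$, Theorem \ref{thm:D} gives $D_n(2)=\binom{n+2}2$ and
$$
D_n(4)=1+4n+4\binom n2+2\binom n3+\binom n4 .
$$
With these values, Corollary \ref{cor:s3} becomes the formula of \cite{Z8}.
For odd $p$, we obtain
$$
\rank\bigl(\bH_p^{2,0,0}\bigr)=p^2+4,\qquad
\rank\bigl(\bH_p^{3,0,0}\bigr)=\frac{(p+1)^2(p^2+2)}4+4 .
$$
Further values are listed in Table \ref{tab:ranks}. By Corollary
\ref{cor:three}, the binary codes $\bH_2^{3,0,\dots,0}$ with $s=3,4,5,6,7$
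have ranks $17$, $44$, $126$, $381$ and $1243$, respectively.
\end{example}

\begin{table}[!ht]
\small
\renewcommand{\arraystretch}{1.15}
\centering
\caption{Ranks of some codes $\bH_p^{t_1,t_2,t_3}$ of length $p^t$.}
\label{tab:ranks}
\vspace{1.5mm}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$(t_1,t_2,t_3)$&$(2,0,0)$&$(2,1,0)$&$(3,0,0)$&$(3,1,0)$&$(4,0,0)$\\ \hline
$t$&$5$&$7$&$8$&$10$&$11$\\ \hline\hline
$p=3$&$13$&$25$&$48$&$82$&$151$\\ \hline
$p=5$&$29$&$84$&$247$&$586$&$1641$\\ \hline
\end{tabular}
\end{table}

\section{Conclusions and further research}\label{sec:conclusions}

The rank of $\bH_p^{t_1,t_2,t_3}$ is now known for every prime and all
parameters, and so is the $p$-rank of points and affine hyperplanes over
$\Z_{p^2}$ in every dimension. Both are finite sums of products of binomial
coefficients. In particular, the Bernoulli numbers found in \cite{BhuniaOdd}
for the $\Z_p\Z_{p^2}$-linear codes play no role for $\bH_p^{t_1,t_2,t_3}$.
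The same is true, for every $s$, for the codes of Corollary \ref{cor:three}.

Two problems are left for $s\geq4$. The first is to compute $D_n(m)$ for
$n\geq3$ and $m>p^2$. By Theorem \ref{thm:main}, for odd $p$ this would give
the rank whenever $t_2=\cdots=t_{s-2}=0$, and by Lemma \ref{lem:incidence} it
would settle the incidence problem. In that range, the multiplicity of a zero
no longer describes the conditions imposed by Lemma \ref{lem:newton}, because
$v(a)>a$ for $a\geq p$. The second problem is to treat the generators whose
order lies strictly between $p^2$ and $p^s$. For such codes, we have only the
estimate of Theorem \ref{thm:bounds}.

% The dimension count cited in Step 3 of Proposition 5.1 is the last
% assertion of Lemma 3.3.
{\makeatletter\def\@currentlabel{3.3}\label{lem: newton-dim}\makeatother}

\end{document}
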